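\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hext}{H_{\mathrm{ext}}}
\newcommand{\clO}{\overline{\Omega_0}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
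\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\Large\textbf{GLOBAL WEAK SOLUTIONS FOR COMPRESSIBLE MAGNETOELASTIC MATERIALS WITH INERTIA AND SELF-CONTACT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\Large\textbf{Abstract}
\end{center}

We study the large-strain model of a compressible magnetoelastic solid due to Bene\v{s}ov\'a, Ne\v{c}asov\'a, Scherz and Schl\"omerkemper. They obtained quasi-static weak solutions up to the first self-contact or a blow-up of the energy, with compactly supported test functions in the equation of motion. On arbitrary Lipschitz domains we construct weak solutions that satisfy the equation of motion up to the boundary, continue through self-contact with a frictionless contact force, and obey the energy inequality. Inertia and a gyromagnetic term are admitted. With inertia the solutions are always global in time. Without inertia they are global under any one of three mild conditions. The proof rests on a trace estimate for the stray field that is uniform up to contact, and on a Galerkin scheme with a steep self-repulsion barrier.

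\section{Introduction}

A \textit{magnetoelastic} solid changes its shape in a magnetic field, and its magnetization responds in turn to strain. This coupling drives many actuators and sensors, and its continuum theory goes back to Brown \cite{brown}. When the deformations are large, the field generated by the body can pull distant parts of it together. A theory of its motion therefore has to say what happens when they touch.

At large strains, energy minimizers have been found in increasingly general classes of deformations \cite{rybka,ksz,barchiesi,bdk,dutta}, and rate-independent evolutions are treated in \cite{ksz,bdk}. Inertia has mostly been included in Eulerian models in which the shape of the body is fixed, see \cite{bfls,roubicek}. The Lagrangian analysis in \cite{rt} includes inertia, but its dynamic part omits the stray field and global injectivity. For non-magnetic second-gradient materials, self-contact is well understood. It was treated in statics by Palmer and Healey \cite{palmer}, in the quasi-static case by Kr\"omer and Roub\'{\i}\v{c}ek \cite{kr}, and with inertia by \v{C}e\v{s}\'{\i}k, Gravina and Kampschulte \cite{cgk1,cgk2}, who build on the method of \cite{bks}.

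The work closest to ours is that of Bene\v{s}ov\'a, Ne\v{c}asov\'a, Scherz and Schl\"omerkemper \cite{bnss}. They couple a viscous second-gradient solid to a gradient flow for the magnetization, keep the stray field, and construct quasi-static weak solutions by minimizing movements \cite[Theorem 4.1]{bnss}. Their solutions end at the first self-contact or when the energy blows up. Moreover, the equation of motion is tested only with compactly supported functions, so it contains no condition on the free boundary. Removing this restriction is posed as an open problem in \cite[Remark 4.2]{bnss}. Inertia, gyromagnetic dynamics, self-contact and the exclusion of blow-up are discussed as possible extensions in \cite[Remarks 2.5, 2.6, 4.3]{bnss}.

Our main result, Theorem \ref{thm:main}, improves that theorem as follows.
\begin{itemize}
\item The equation of motion holds for all test functions that vanish on the clamped part of the boundary. The reference domain is only assumed to be Lipschitz.
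\item The solution continues through self-contact and may start in contact. The contact force is a measure that acts along normals and obeys the law of action and reaction.
\item Inertia and a Gilbert-type gyromagnetic term are allowed, and the energy inequality holds.
\item The solution is global in time if there is inertia, or the clamped part is not flat, or the elastic energy density grows at least cubically, or the body force has a Lipschitz potential.
\end{itemize}

The main obstacle is the stray field. At contact a variation of the deformation need not be induced by a vector field in space, so the force cannot be read off from the Maxwell stress. We show that the inner trace of the stray field is bounded in $L^2$ independently of the distance between different parts of the body. As a result the magnetic force extends continuously to states in contact. It takes the form of Brown's formula \cite{brown}, which has been analyzed for rigid bodies in contact in \cite{pps,ss}. Our notion of contact force, and the use of an inward-pointing test field to bound it, follow \cite{palmer,kr,cgk2}. We obtain it as the limit of a nonlocal barrier. Such barriers were used for static problems in \cite{kv,kreiter}, and ours is modeled on O'Hara's knot energies \cite{ohara}.

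Two questions remain. First, if none of the four conditions above holds, we still obtain all the other improvements but cannot exclude a blow-up of the energy. Second, as in \cite{bnss}, saturation is imposed by a penalty. In the limit of exact saturation we obtain the Landau--Lifshitz--Gilbert equation, but the equation of motion then contains a defect measure (Theorem \ref{thm:sat}). The analogous defect is the obstacle to global weak solutions of the three-dimensional Ericksen--Leslie system, cf.\ \cite{linwang,dls}.

Section \ref{sec:model} contains the model and the notation, and Section \ref{sec:approach} the approximate problem. The results are stated in Section \ref{sec:result} and proved in Section \ref{sec:proof}. Auxiliary facts are collected in the appendix.

\section{Model and notation}\label{sec:model}

\subsection{Model}

The reference configuration is a bounded Lipschitz domain $\Omega_0\subset\R^3$ with outer normal $\bn_0$. The body is clamped on a closed set $P\subset\partial\Omega_0$. A state consists of a deformation $\eta$ and a magnetization $M$ on $\Omega=\eta(\Omega_0)$, extended by zero to $\R^3$. We write
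\[
F=\nabla\eta,\qquad J=\det F,\qquad m=M\circ\eta,\qquad \nabla_x w=(\nabla w)F^{-1},\qquad \Div_x w=\tr\nabla_x w
\]
for vector fields $w$ on $\Omega_0$, and we use $(\eta,m)$ as unknowns. The Lagrangian magnetization of \cite{bnss} is $\tilde M=Jm$. The extended material derivative $D_tM=\partial_tM+(v\cdot\nabla)M+(\Div v)M$, where $v\circ\eta=\partial_t\eta$, is represented on $\Omega_0$ by
\[
u:=J^{-1}\partial_t(Jm)=\partial_tm+m\Div_x\partial_t\eta .
\]
The stray field is $H=-\nabla\phi$, where $\nabla\phi$ is the orthogonal projection of $M$ in $L^2(\R^3)$ onto the gradients. We put $h=H\circ\eta$. The stored energy of \cite{bnss} is
\begin{equation}\label{eq:E}
E(\eta,m)=\int_{\Omega_0}G(F,m)+\frac1q|\nabla^2\eta|^q+AJ|\nabla_xm|^2\,dX+S(\eta,m),\qquad S(\eta,m)=\frac\mu2\int_{\R^3}|H|^2\,dx,
\end{equation}
where
\[
G(F,m)=W(F)+J^{-a}+\tilde\Psi(F,Jm)+\frac{J}{4\beta^2}\left(|m|^2-1\right)^2 .
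\]
Here $W$ is the elastic and $\tilde\Psi$ the anisotropy energy density, and the last term penalizes deviations from saturation. The energy of the external field and the dissipation potential are
\[
Z(t,\eta,m)=-\mu\int_{\Omega_0}Jm\cdot\Hext(t,\eta)\,dX,\qquad R=\int_{\Omega_0}\nu J|\nabla_x\partial_t\eta|^2+\frac12J|u|^2\,dX .
\]
The evolution is formally governed by
\begin{align}
\rho\,\partial_t^2\eta+D_\eta(E+Z)+D_{\partial_t\eta}R&=f(t,\eta)+\text{contact force},\label{eq:motion}\\
D_tM+\alpha M\times D_tM&=\mu\Hext-D_ME,\label{eq:magnetic}
\end{align}
with $\eta=\eta_0$ on $P$ and natural boundary conditions otherwise. The derivatives in \eqref{eq:motion} are taken at fixed $\tilde M$, and $f$ is a force per unit reference volume. For $\rho=\alpha=0$ and in the absence of contact this is the system of \cite{bnss}. For $\alpha\neq0$, equation \eqref{eq:magnetic} is a Gilbert equation without pointwise constraint, of the type used in \cite{roubicek}.

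\subsection{Notation}

Function spaces refer to $\Omega_0$ unless stated otherwise, $C^1$ stands for $C^1(\clO)$, and $(\cdot,\cdot)$ is the scalar product of $L^2$. Since $q>3$, we regard functions in $W^{2,q}$ as elements of $C^{1,1-3/q}(\R^3)$ by means of a fixed extension operator. Let $V=\{\chi\in W^{2,q}:\chi|_P=0\}$ and
\begin{align*}
\cE&=\{\eta\in\eta_0+V:\ J>0\text{ on }\clO,\ \eta\text{ is injective on }\Omega_0\},\\
\cE^\circ&=\{\eta\in\cE:\ \eta\text{ is injective on }\clO\},\qquad
\cE_K=\{\eta\in\cE:\ \|\eta\|_{W^{2,q}}\le K,\ J\ge1/K\}.
\end{align*}
For local diffeomorphisms, injectivity on $\Omega_0$ is equivalent to the Ciarlet--Ne\v{c}as condition \cite{cn}. Hence $\cE$ is the state space of \cite{bnss}.

For $X\in\clO$, let $\cT(X)$ be the cone of strictly inward directions. That is, $e\in\cT(X)$ if there is $\delta>0$ such that
\[
X'+se'\in\Omega_0\quad\text{whenever}\quad X'\in\clO,\quad |X'-X|<\delta,\quad |e'-e|<\delta,\quad 0<s<\delta .
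\]
Each $\cT(X)$ is convex and nonempty, and the set $\{(X,e):e\in\cT(X)\}$ is open in $\clO\times\R^3$. For $\eta\in\cE$, the \textit{contact set} $\cC(\eta)$ consists of all $(X,Y,\omega)\in\clO\times\clO\times\mathbb S^2$ with $X\neq Y$, $\eta(X)=\eta(Y)$ and
\begin{equation}\label{eq:normal}
\omega\cdot F(X)e\ge0\quad\forall e\in\cT(X),\qquad\qquad \omega\cdot F(Y)e\le0\quad\forall e\in\cT(Y).
\end{equation}
Such $X,Y$ lie on $\partial\Omega_0$ by Lemma \ref{lem:geometry}. Where the boundary is $C^1$, condition \eqref{eq:normal} says that $\omega$ is the inner normal of the deformed body at $X$ and its outer normal at $Y$.

The field $JF^{-1}(h+m)$ is divergence-free in $\Omega_0$, and $F^Th$ is curl-free. We call $h_\partial\in L^2(\partial\Omega_0)$ the \textit{inner trace} of $h$ if, for all smooth $\varphi$ and $\Upsilon$ on $\R^3$,
\begin{equation}\label{eq:trace}
\begin{aligned}
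\int_{\partial\Omega_0}\varphi\,JF^{-1}(h_\partial+m)\cdot\bn_0\,d\cH^2&=\int_{\Omega_0}JF^{-1}(h+m)\cdot\nabla\varphi\,dX,\\
\int_{\partial\Omega_0}(\bn_0\times F^Th_\partial)\cdot\Upsilon\,d\cH^2&=-\int_{\Omega_0}F^Th\cdot\curl\Upsilon\,dX .
\end{aligned}
\end{equation}
These identities fix the normal and the tangential part of $h_\partial$, so the inner trace is unique. Its existence is part of Proposition \ref{prop:stray}. Let $\bn$ be the unit vector in the direction of $(\cof F)\bn_0$. For $\chi\in V$ and $\psi\in H^1$ we set
\begin{align}
S'[\chi,\psi]={}&\mu\int_{\Omega_0}Jh\cdot\big((\nabla_xm)\chi-\psi\big)\,dX
-\mu\int_{\partial\Omega_0}\Big(m\cdot h_\partial+\frac12(m\cdot\bn)^2\Big)\,\chi\cdot(\cof F)\bn_0\,d\cH^2,\label{eq:Sprime}\\
E'[\chi,\psi]={}&\int_{\Omega_0}G_F:\nabla\chi+G_m\cdot\psi+|\nabla^2\eta|^{q-2}\nabla^2\eta\,\vdots\,\nabla^2\chi+2AJ\,\nabla_xm:\nabla_x\psi\,dX\nonumber\\
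&+\int_{\Omega_0}AJ\big(|\nabla_xm|^2I-2(\nabla_xm)^T\nabla_xm\big):\nabla_x\chi\,dX+S'[\chi,\psi].\nonumber
\end{align}
Along a motion $(\eta,m)$, all forces other than inertia and contact are collected in
\begin{equation}\label{eq:L}
\begin{aligned}
\cL[\chi,\psi]={}&E'[\chi,\psi]+\int_{\Omega_0}2\nu J\,\nabla_x\partial_t\eta:\nabla_x\chi-\big(f(t,\eta)+\mu J(\nabla\Hext)(t,\eta)^Tm\big)\cdot\chi\,dX\\
&+\int_{\Omega_0}J\big(u+\alpha\,m\times u-\mu\Hext(t,\eta)\big)\cdot(\psi+m\Div_x\chi)\,dX .
\end{aligned}
\end{equation}

\section{Solution approach}\label{sec:approach}

We add to the energy a barrier that keeps the deformation in $\cE^\circ$. This set is open in $\eta_0+V$, so a Galerkin approximation becomes an ordinary differential equation with an exact energy identity. Non-convexity, inertia and the non-variational term $\alpha\,m\times u$ cause no difficulty at this level. The barrier is removed while the dimension tends to infinity.

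For $\eta\in\cE^\circ$ and $\eps>0$ we define
\[
d(X,Y)=\eta(X)-\eta(Y),\qquad g(X,Y)=\frac{|d(X,Y)|}{|X-Y|},\qquad g_*(\eta)=\inf_{X\neq Y\in\clO}g(X,Y)>0,
\]
and
\begin{equation}\label{eq:barrier}
\cB_\eps(\eta)=\int_{\Omega_0}\int_{\Omega_0}\Big(\frac{\eps}{g(X,Y)}\Big)^{1/\eps}\,dX\,dY .
\end{equation}
The large exponent concentrates the repulsion on pairs that almost minimize $g$. For such pairs $d$ is almost normal to the boundary, which is why the limiting contact is frictionless even at corners.

Under the assumptions of Section \ref{sec:result} we make the following choices.
\begin{itemize}
\item $V_n\subset V$ and $\hat V_n\subset H^1$ are increasing finite-dimensional subspaces with dense unions, and $m_0\in\hat V_1$.
\item $\eta_0^n\in\cE^\circ$ converges to $\eta_0$ in $W^{2,q}$ (Lemma \ref{lem:geometry}), and $\eta_1^n\in V_n$ converges to the initial velocity $\eta_1$ in $L^2$.
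\item $0<\eps_n\le\min\{1/n,\ g_*(\eta_0^n)/2\}$. In particular $\cB_{\eps_n}(\eta_0^n)\to0$.
\item $f^n$ and $\Hext^n$ are space-time mollifications of $f$ and $\Hext$, after even reflection at $t=0$.
\end{itemize}
The approximate problem is to find $\eta_n(t)\in(\eta_0^n+V_n)\cap\cE^\circ$ and $m_n(t)\in\hat V_n$ such that
\begin{equation}\label{eq:galerkin}
\rho\,(\partial_t^2\eta_n,\chi)+\cL_n[\chi,\psi]+\cB'_{\eps_n}(\eta_n)[\chi]=0\qquad\forall(\chi,\psi)\in V_n\times\hat V_n .
\end{equation}
The initial conditions are $\eta_n(0)=\eta_0^n$, $m_n(0)=m_0$ and, if $\rho>0$, $\partial_t\eta_n(0)=\eta_1^n$. An index $n$ on $\cL$, $Z$, $R$, $F$, $J$, $u$ or $h$ means that the quantity is formed with $(\eta_n,m_n,f^n,\Hext^n)$.

\begin{remark}
The choice of $m$ rather than $\tilde M$ as the unknown matters. In terms of $\tilde M$, the exchange term contains $\nabla J_n$, which a priori converges only weakly. In \cite{bnss} this is handled by multiplying the test function by $J_n$, an operation that a Galerkin space does not allow.
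\end{remark}

\section{Weak solutions and main result}\label{sec:result}

We make the following assumptions.
\begin{itemize}
\item[(A1)] $\rho\ge0$, $\alpha\in\R$, $A,\beta,\mu,\nu>0$, $q>3$ and $a\ge\frac{3q}{q-3}$. If $\rho=0$, then $\cH^2(P)>0$.
\item[(A2)] $W$ and $\tilde\Psi$ are nonnegative $C^1$ functions, and $W(F)\ge c(|F|^{p_1}-1)$ for some $c>0$ and $p_1\ge2$. For some $r\in[4,6)$ we have, locally uniformly in $F$,
\[
\tilde\Psi(F,\xi)+|\tilde\Psi_F(F,\xi)|\le C(1+|\xi|^r),\qquad|\tilde\Psi_\xi(F,\xi)|\le C(1+|\xi|^{r-1}).
\]
\item[(A3)] $f\in L^\infty((0,\infty)\times\R^3)$, and $\Hext\in W^{1,4/3}(0,T;W^{1,4/3}(\R^3))$ for every $T<\infty$.
\item[(A4)] $\eta_0\in W^{2,q}$ satisfies $\det\nabla\eta_0>0$ on $\clO$, and $\eta_0|_{\Omega_0}$ and $\eta_0|_P$ are injective. Further, $m_0\in H^1$ and $\eta_1\in L^2$.
\end{itemize}
The hypotheses of \cite[Theorem 4.1]{bnss} imply (A1)--(A4), once $P$ is replaced by its closure. We denote the total energy by $\mathcal F=\frac\rho2\|\partial_t\eta\|_{L^2}^2+E+Z$, where $\mathcal F(0)$ is computed from $(\eta_0,\eta_1,m_0)$.

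\begin{definition}\label{def:weak}
A triple $(\eta,m,\lambda)$ is a \textit{weak solution} of \eqref{eq:motion}, \eqref{eq:magnetic} on $[0,T')$ if the following statements hold.
\begin{itemize}
\item[(i)] For each $T<T'$ there is $K$ such that $\eta(t)\in\cE_K$ and $\|m(t)\|_{H^1}\le K$ for all $t\in[0,T]$, and
\[
\eta\in H^1(0,T;H^1),\qquad Jm\in H^1(0,T;L^2),\qquad\rho\,\partial_t\eta\in L^\infty(0,T;L^2).
\]
Moreover, $\eta(0)=\eta_0$ and $m(0)=m_0$.
\item[(ii)] $\lambda$ is a nonnegative Radon measure on $[0,T')\times\clO\times\clO\times\mathbb S^2$, concentrated on
\[
\cC=\{(t,X,Y,\omega):(X,Y,\omega)\in\cC(\eta(t))\}.
\]
It acts on vector fields by $\langle\lambda,\chi\rangle=\int\omega\cdot(\chi(t,X)-\chi(t,Y))\,d\lambda$.
\item[(iii)] For all $\chi\in C_c^1([0,T');V)$ and all $\psi\in L^2(0,T';H^1)$ with compact support in $[0,T')$,
\begin{equation}\label{eq:weak}
\int_0^{T'}\cL[\chi,\psi]-\rho\,(\partial_t\eta,\partial_t\chi)\,dt=\rho\,(\eta_1,\chi(0))+\langle\lambda,\chi\rangle .
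\end{equation}
\item[(iv)] For $s=0$ and almost every $s\in(0,T')$, and for almost every $t\in(s,T')$,
\begin{equation}\label{eq:energy}
\mathcal F(t)+2\int_s^tR\,d\tau\le\mathcal F(s)+\int_s^t\int_{\Omega_0}f(\tau,\eta)\cdot\partial_t\eta-\mu Jm\cdot(\partial_t\Hext)(\tau,\eta)\,dX\,d\tau .
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A4)}. Then there are $T'\in(0,\infty]$ and a weak solution $(\eta,m,\lambda)$ on $[0,T')$. We have $T'=\infty$ if at least one of the following conditions holds:
\begin{itemize}
\item[\textup{(G1)}] $\rho>0$;
\item[\textup{(G2)}] $P$ is not contained in a plane;
\item[\textup{(G3)}] $p_1\ge\frac{2a}{a-1}$, which is the case whenever $p_1\ge3$;
\item[\textup{(G4)}] $f=\nabla U$, where $U:[0,\infty)\times\R^3\to\R$ is Lipschitz and the gradient is taken in space.
\end{itemize}
In the remaining case, $T'<\infty$ is possible only if $\operatorname*{ess\,lim}_{t\to T'}E(\eta(t),m(t))=\infty$. The time marginal of $\lambda$ has no atoms, and for $\rho=0$ it has a density in $L^2_{\mathrm{loc}}([0,T'))$.
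\end{theorem}

\begin{remark}[Comparison with \cite{bnss}]
The choice $\chi=0$ in \eqref{eq:weak} gives \eqref{eq:magnetic}. The choice $\psi=-m\Div_x\chi$ is the variation at fixed $\tilde M$ and gives \eqref{eq:motion}. If $\chi$ has compact support in $\Omega_0$ and $w\circ\eta=\chi$, then $\langle\lambda,\chi\rangle=0$ and
\[
S'[\chi,-m\Div_x\chi]=-\mu\int_\Omega w\cdot(M\cdot\nabla)H\,dx .
\]
For $\rho=\alpha=0$ we thus recover the identities of \cite[Definition 4.1]{bnss}. For general $\chi$, a formal integration by parts yields in addition Brown's surface traction $\frac\mu2(M\cdot\bn)^2\bn$. Formula \eqref{eq:Sprime} does not involve $\nabla H$, whose integrability near the boundary was the obstacle in \cite[Remark 4.2]{bnss}.
\end{remark}

\begin{remark}[Several bodies]
For $\rho>0$ the set $P$ may be empty, and the proof does not use that $\Omega_0$ is connected. Theorem \ref{thm:main} therefore covers collisions of finitely many free magnets whose reference domains have disjoint closures.
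\end{remark}

Our second result concerns exact saturation. Let $\cL_{\mathrm{sat}}$ and $\mathcal F_{\mathrm{sat}}$ be defined like $\cL$ and $\mathcal F$, but without the $\beta$-term in $G$.

\begin{theorem}\label{thm:sat}
Assume \textup{(A1)--(A4)}, one of \textup{(G1)--(G4)}, and $|m_0|=1$ a.e. Then there is a triple $(\eta,m,\lambda)$ with $|m|=1$ a.e.\ that satisfies \textup{(i)} and \textup{(ii)} of Definition \ref{def:weak} with $T'=\infty$, and there are measures $\mathfrak M_t$ (positive semidefinite, matrix-valued) and $\mathfrak p_t\ge0$ on $\clO$, weakly measurable and locally bounded in $t$, such that
\begin{equation}\label{eq:sat}
\begin{aligned}
&\int_0^\infty\Big(\cL_{\mathrm{sat}}[\chi,m\times\varphi]-\rho\,(\partial_t\eta,\partial_t\chi)+\int_{\clO}\nabla_x\chi:d\big((\tr\mathfrak M_t+\mathfrak p_t)I-2\mathfrak M_t\big)\Big)\,dt\\
&\qquad=\rho\,(\eta_1,\chi(0))+\langle\lambda,\chi\rangle
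\end{aligned}
\end{equation}
for all $\chi\in C_c^1([0,\infty);V)$ and $\varphi\in C_c^\infty([0,\infty)\times\R^3;\R^3)$. Inequality \eqref{eq:energy} holds for $s=0$ and a.e.\ $t$, with $\mathcal F_{\mathrm{sat}}$ in place of $\mathcal F$ and with $(\tr\mathfrak M_t+\mathfrak p_t)(\clO)$ added to its left-hand side.
\end{theorem}

For $\chi=0$, identity \eqref{eq:sat} is the weak form of the Landau--Lifshitz--Gilbert equation on the moving body, and it contains no defect. We do not claim that $\mathfrak M$ and $\mathfrak p$ vanish. Dissipative solutions of a Eulerian model, which are of a similar nature, were constructed in \cite{ks}.

\section{Proof of the main result}\label{sec:proof}

We begin with the stray field.

\begin{proposition}\label{prop:stray}
Let $K\ge1$.
\begin{itemize}
\item[\textup{(i)}] For $\eta\in\cE_K$ and $m\in H^1$ the inner trace exists, and $\|h_\partial\|_{L^2(\partial\Omega_0)}\le C(K)\|m\|_{H^1}$. Hence
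\[
|S'[\chi,\psi]|\le C(K)\big(\|m\|_{H^1}^2\|\chi\|_{L^\infty}+\|m\|_{L^2}\|\psi\|_{L^2}\big).
\]
\item[\textup{(ii)}] Let $\eta_n\in\cE_K$, $\eta_n\to\eta$ in $C^1$ and $m_n\rightharpoonup m$ in $H^1$. Then $h_n\to h$ in $L^2$, and the corresponding values of $S$ and of $S'[\chi,\psi]$ converge for each fixed $(\chi,\psi)$.
\item[\textup{(iii)}] At every point of $\cE^\circ\times H^1$, the derivative of $S$ in the direction $(\chi,\psi)$ is $S'[\chi,\psi]$, and $S$ is $C^1$ on finite-dimensional affine sections of $\cE^\circ\times H^1$.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Step 1: the trace for $\eta\in\cE^\circ\cap\cE_K$.} Such an $\eta$ is a $C^1$-diffeomorphism near $\clO$, so $\Omega$ is a Lipschitz domain \cite{hmt}. With $\cR$ as in Lemma \ref{lem:layer},
\[
H=H_1+\cR\sigma,\qquad\sigma=M\cdot\bn\ \text{ on }\partial\Omega,\qquad H_1=-\frac{x}{4\pi|x|^3}*(\mathbf 1_\Omega\Div M).
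\]
We have $\|H_1\|_{L^6(\R^3)}+\|\nabla H_1\|_{L^2(\R^3)}\le C(K)\|m\|_{H^1}$. The trace theorem on the fixed domain $\Omega_0$ therefore bounds $H_1\circ\eta$ and $\sigma\circ\eta$ in $L^2(\partial\Omega_0)$ by $C(K)\|m\|_{H^1}$.

Cover $\partial\Omega_0$ by pieces of diameter at most $\delta$. If $\delta$ is small, the chords of each piece make an angle bounded below with some direction $e$. For $X_0,X,Y$ in one piece,
\[
|\eta(X)-\eta(Y)-F(X_0)(X-Y)|\le C(K)\,\delta^{1-3/q}|X-Y| .
\]
For a suitable $\delta=\delta(K)$, the chords of the image of the piece thus make an angle at least $c(K)>0$ with $F(X_0)e$. Consequently $\partial\Omega$ lies in a union of Lipschitz graphs whose number and Lipschitz constants depend only on $K$. We split $\sigma$ accordingly and apply Lemma \ref{lem:layer}(i) to each pair of graphs. Together with Lemma \ref{lem:layer}(ii), this shows that $H$ has inner and outer boundary values with
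\begin{equation}\label{eq:jump}
\|H^{\mathrm{in}}\|_{L^2(\partial\Omega)}\le C(K)\|m\|_{H^1},\qquad H^{\mathrm{out}}=H^{\mathrm{in}}+(M\cdot\bn)\bn .
\end{equation}
No distance between different parts of $\partial\Omega$ enters this estimate.

Let $\zeta_0$ be the field from Lemma \ref{lem:geometry}. For $X\in\partial\Omega_0$, the points $\eta(X+s\zeta_0(X))$ approach $\partial\Omega$ nontangentially, from inside as $s\downarrow0$ and from outside as $s\uparrow0$. By Lemma \ref{lem:layer}(ii) and dominated convergence, the values of $H$ at these points converge in $L^2(\partial\Omega_0)$ to $H^{\mathrm{in}}\circ\eta$ and $H^{\mathrm{out}}\circ\eta$, respectively. Moreover, $H\in H^1_{\mathrm{loc}}(\R^3\setminus\partial\Omega)$. We may therefore apply the Gauss--Green formula on the displaced domains and let $s\to0$, for all expressions that are at most quadratic in $(H,M)$ and have integrable divergence. In particular, $h_\partial=H^{\mathrm{in}}\circ\eta$ satisfies \eqref{eq:trace}.

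\textit{Step 2: proof of \textup{(i)} and \textup{(ii)}.} Let $(\eta_n,m_n)$ be as in (ii). For $\varphi\in C_c(\R^3;\R^3)$,
\[
\int M_n\cdot\varphi\,dx=\int J_nm_n\cdot\varphi(\eta_n)\,dX\to\int M\cdot\varphi\,dx,\qquad\int|M_n|^2\,dx=\int J_n|m_n|^2\,dX\to\int|M|^2\,dx .
\]
Hence $M_n\to M$ and $H_n\to H$ in $L^2(\R^3)$. So $S$ converges, and $h_n\to h$ in $L^2$ by Lemma \ref{lem:composition}. If the inner traces of the $h_n$ exist and are bounded in $L^2(\partial\Omega_0)$, each of their weak limit points satisfies \eqref{eq:trace}. They then converge weakly to $h_\partial$.

Applying this to the approximation in Lemma \ref{lem:geometry}(iv) proves (i) for every $\eta\in\cE_K$. It then follows that the traces converge weakly for every sequence as in (ii). Since $m_n\to m$ strongly in $L^2(\partial\Omega_0)$, we can pass to the limit in \eqref{eq:Sprime}.

\textit{Step 3: proof of \textup{(iii)}.} The energy $S$ is a quadratic form in $m$ with derivative $-\mu\int Jh\cdot\psi\,dX$. To vary $\eta\in\cE^\circ$, choose $w\in C_c^1(\R^3;\R^3)$ with $w\circ\eta=\chi$ on $\clO$, and put $\Phi_s=\id+sw$. The state $(\eta+s\chi,m)$ has the magnetization $M\circ\Phi_s^{-1}$. A change of variables gives
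\[
S(\eta+s\chi,m)=\mu\max_{\nabla\phi\in L^2(\R^3)}\int_{\R^3}\Big(M\cdot(\nabla\Phi_s)^{-T}\nabla\phi-\frac12\big|(\nabla\Phi_s)^{-T}\nabla\phi\big|^2\Big)\det\nabla\Phi_s\,dx .
\]
This quadratic functional is uniformly concave and depends smoothly on $s$, so we may differentiate at the maximizer. We find
\[
\frac{d}{ds}\Big|_{s=0}S(\eta+s\chi,m)=\mu\int_{\R^3}\mathbb T:\nabla w\,dx,\qquad\mathbb T=H\otimes(H+M)-\Big(M\cdot H+\frac12|H|^2\Big)I .
\]
Off $\partial\Omega$ we have $\curl H=0$ and $\Div(H+M)=0$. Hence $\Div\mathbb T=-(\nabla M)^TH$ in $\Omega$ and $\Div\mathbb T=0$ outside $\overline\Omega$. By \eqref{eq:jump},
\[
(\mathbb T^{\mathrm{in}}-\mathbb T^{\mathrm{out}})\bn=-\Big(M\cdot H^{\mathrm{in}}+\frac12(M\cdot\bn)^2\Big)\bn .
\]
The Gauss--Green formula on both sides of $\partial\Omega$ now yields $S'[\chi,0]$. By (ii), the partial derivatives are continuous, which completes the proof.
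\end{proof}

We turn to the barrier. For $\eta\in\cE^\circ$ define the \textit{active set}
\[
\mathcal A_\eps(\eta)=\big\{(X,Y)\in\clO\times\clO:\ X\neq Y,\ g(X,Y)\le\min\{2\eps,\ (1+\sqrt\eps)\,g_*\}\big\}.
\]
Let $\lambda_{\eps,\eta}$ be the image of the measure $\eps^{-1}(\eps/g)^{1/\eps}|d|^{-1}\,dX\,dY$ on $\mathcal A_\eps(\eta)$ under the map $(X,Y)\mapsto(X,Y,d/|d|)$. We denote its mass by $\|\lambda_{\eps,\eta}\|$.

\begin{lemma}\label{lem:barrier}
For each $K\ge1$ there are $\eps_K,C>0$ such that the following holds whenever $\eps<\eps_K$, $\eta\in\cE^\circ\cap\cE_K$ and $\cB_\eps(\eta)\le K$.
\begin{itemize}
\item[\textup{(i)}] $g_*(\eta)\ge\eps/2$.
\item[\textup{(ii)}] $\big|\cB'_\eps(\eta)[\chi]+\langle\lambda_{\eps,\eta},\chi\rangle\big|\le C\eps\|\chi\|_{C^1}$ and $\cB_\eps(\eta)\le C\eps^2(1+\|\lambda_{\eps,\eta}\|)$.
\item[\textup{(iii)}] Let $(\eps_n,\eta_n)$ be a sequence of such pairs with $\eps_n\to0$ and $\eta_n\to\eta$ in $C^1$. Let $(X_n,Y_n)\in\mathcal A_{\eps_n}(\eta_n)$ and $d_n=\eta_n(X_n)-\eta_n(Y_n)$. Then every limit point of $(X_n,Y_n,d_n/|d_n|)$ lies in $\cC(\eta)$.
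\end{itemize}
\end{lemma}

\begin{proof}
Put $p=1/\eps$, take $c_K,\delta_K$ from Lemma \ref{lem:geometry}(i), and let $2\eps<c_K$. We claim that, for small $\eps$,
\begin{equation}\label{eq:gstar}
\eps/g_*\le2\qquad\text{and}\qquad(\eps/g_*)^p\le C\eps^{-12}.
\end{equation}
This is clear if $g_*\ge c_K$. Otherwise the infimum $g_*$ is attained at a pair with $|X-Y|\ge\delta_K$. The function $g$ is Lipschitz on $\{|X-Y|\ge\delta_K/2\}$ with a constant depending only on $K$. Since $\Omega_0$ is a Lipschitz domain, we get $g\le(1+\eps)g_*$ on a subset of $\Omega_0\times\Omega_0$ of measure at least $c(\eps g_*)^6$. Therefore
\[
K\ge c\,(\eps/g_*)^p(\eps g_*)^6=c\,\eps^{12}(\eps/g_*)^{p-6},
\]
which gives \eqref{eq:gstar} and (i).

Off the active set, \eqref{eq:gstar} implies that $(\eps/g)^p\le\max\{2^{-p},\ C\eps^{-12}(1+\sqrt\eps)^{-p}\}\le\eps^3$ for small $\eps$. We have
\[
\cB_\eps'(\eta)[\chi]=-\int_{\Omega_0}\int_{\Omega_0}p\,\Big(\frac\eps g\Big)^p\,\frac{d\cdot(\chi(X)-\chi(Y))}{|d|^2}\,dX\,dY,
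\]
and $|\chi(X)-\chi(Y)|/|d|\le C\|\chi\|_{C^1}/\eps$ by (i). This proves the first estimate in (ii). The second follows because $|d|\le C\eps$ on the active set.

For (iii), let $(X,Y,\omega)$ be the limit of a subsequence. From $|X_n-Y_n|\ge\delta_K$ and $|d_n|\le C\eps_n$ we obtain $X\neq Y$ and $\eta(X)=\eta(Y)$. Take $e\in\cT(X)$ and put $s_n=\eps_n^{1/4}|d_n|$. For large $n$ the point $X_n'=X_n+s_ne$ lies in $\Omega_0$, and so
\begin{align*}
|d_n|+s_n\,\omega\cdot F(X)e+o(s_n)&=|\eta_n(X_n')-\eta_n(Y_n)|\ge g_*(\eta_n)\,|X_n'-Y_n|\\
&\ge\frac{|d_n|}{1+\sqrt{\eps_n}}\,(1-Cs_n)=|d_n|-o(s_n).
\end{align*}
Hence $\omega\cdot F(X)e\ge0$. Moving $Y_n$ instead gives the second condition in \eqref{eq:normal}.
\end{proof}

Next we solve \eqref{eq:galerkin}. The terms of $\cL_n[\chi,\psi]$ that contain time derivatives define a bilinear form in $(\partial_t\eta_n,\partial_tm_n)$ and $(\chi,\psi)$. Its diagonal is
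\[
\int_{\Omega_0}2\nu J_n|\nabla_x\chi|^2+J_n|\psi+m_n\Div_x\chi|^2\,dX .
\]
For $\rho=0$ this is positive definite on $V_n\times\hat V_n$, because $P\neq\emptyset$. For $\rho>0$ it is positive definite on $\{0\}\times\hat V_n$, so we can solve first for $\partial_tm_n$ and then for $\partial_t^2\eta_n$. In both cases \eqref{eq:galerkin} is an explicit system of ordinary differential equations, and its right-hand side is continuous by (A2) and Proposition \ref{prop:stray}. Peano's theorem provides a maximal solution on an interval $[0,T_n)$. Set
\[
y_n=1+\frac\rho2\|\partial_t\eta_n\|_{L^2}^2+E(\eta_n,m_n)+\cB_{\eps_n}(\eta_n).
\]
Testing with $(\partial_t\eta_n,\partial_tm_n)$ and using Proposition \ref{prop:stray}(iii), we obtain
\begin{equation}\label{eq:identity}
\frac{d}{dt}(y_n+Z_n)+2R_n=\int_{\Omega_0}f^n(t,\eta_n)\cdot\partial_t\eta_n-\mu J_nm_n\cdot(\partial_t\Hext^n)(t,\eta_n)\,dX .
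\end{equation}
The initial values converge: $y_n(0)+Z_n(0)\to1+\mathcal F(0)$.

\begin{lemma}\label{lem:bounds}
Let $T,k<\infty$. The following statements hold with constants independent of $n$.
\begin{itemize}
\item[\textup{(i)}] Under any of \textup{(G1)--(G4)}, $y_n\le C(T)$ on $[0,T]\cap[0,T_n)$.
\item[\textup{(ii)}] There are $\tau>0$ and $k'$ such that $y_n(s)\le k$ and $s\le T$ imply $y_n\le k'$ on $[s,s+\tau]\cap[0,T_n)$.
\item[\textup{(iii)}] There are $K$ and $n_0$ with the following property. If $n\ge n_0$ and $y_n\le k$ on $[0,T]\cap[0,T_n)$, then $T_n>T$, and on $[0,T]$
\begin{equation}\label{eq:bounds}
\eta_n(t)\in\cE_K,\qquad\|m_n(t)\|_{H^1}\le K,\qquad\|\partial_t\eta_n\|_{L^2(0,T;H^1)}+\|u_n\|_{L^2(0,T;L^2)}\le K .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We work on $[0,T+1]$. Morrey's inequality and (A2) give
\begin{equation}\label{eq:Finfty}
\|F_n\|_{L^\infty}\le C\big(y_n^{1/q}+y_n^{1/p_1}\big)\le Cy_n^{1/2}.
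\end{equation}
Hence
\[
\|M_n\|_{L^4(\R^3)}^4\le2\int_{\Omega_0}J_n(|m_n|^2-1)^2+J_n\,dX\le Cy_n^{3/2}.
\]
It follows that $|Z_n|\le Cy_n^{1/2}$, and that the last term in \eqref{eq:identity} is bounded by $C\|\partial_t\Hext^n\|_{L^{4/3}(\R^3)}\,y_n^{1/2}$. For a suitable constant $C_0$, the function $z_n=y_n+Z_n+C_0$ satisfies $y_n/2\le z_n\le Cy_n$.

If $\rho>0$, the power of $f^n$ is at most $Cy_n$. If $\rho=0$, the Poincar\'e inequality in $W^{1,1}$ bounds it by
\[
C\int_{\Omega_0}|\nabla_x\partial_t\eta_n|\,|F_n|\,dX\le R_n+C\int_{\Omega_0}\frac{|F_n|^2}{J_n}\,dX\le R_n+C\|F_n\|_{L^\infty}^2\,y_n^{1/a}.
\]
In all cases, therefore,
\begin{equation}\label{eq:gronwall}
z_n'+R_n\le b_n(t)\,z_n^{1+\kappa},\qquad\|b_n\|_{L^{4/3}(0,T+1)}\le C,
\end{equation}
with $\kappa=1/a$. This proves (ii).

For (i) we show that $\kappa=0$ is admissible, after which Gronwall's lemma applies. This is clear under (G1), so let $\rho=0$. Note that $\frac2q+\frac1a\le\frac{q+3}{3q}<1$.
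\begin{itemize}
\item Under (G2), no nonzero affine map vanishes on $P$. Thus $\|\chi\|_{W^{2,q}}\le C\|\nabla^2\chi\|_{L^q}$ on $V$, and $\|F_n\|_{L^\infty}\le Cy_n^{1/q}$.
\item Under (G3), we have $\frac2{p_1}+\frac1a\le1$ and use the first inequality in \eqref{eq:Finfty}.
\item Under (G4), $f^n=\nabla U^n$ with $U^n$ smooth and uniformly Lipschitz, and we may assume $U^n(0,0)=0$. The power of $f^n$ equals $\frac{d}{dt}\int U^n(t,\eta_n)\,dX$ up to a bounded term. By the Poincar\'e inequality, $|\int U^n(t,\eta_n)\,dX|\le Cy_n^{1/2}$. So we subtract this integral from $z_n$ and enlarge $C_0$.
\end{itemize}

In (iii), $\|\eta_n\|_{L^2}$ is bounded, by integration of the velocity if $\rho>0$ and by the Poincar\'e inequality if $\rho=0$. Lemma \ref{lem:geometry}(iii) gives the first two bounds in \eqref{eq:bounds}, and we may take $K\ge k$. The third bound follows by integrating \eqref{eq:gronwall}. For large $n$, Lemma \ref{lem:barrier}(i) yields $g_*(\eta_n)\ge\eps_n/2$. The solution thus stays in a compact subset of the phase space, whence $T_n>T$.
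\end{proof}

We can now define $T'$. For integers $k>\sup_ny_n(0)$ let
\[
T_n(k)=\sup\{t<\min\{T_n,k\}:\ y_n\le k\text{ on }[0,t]\}.
\]
We pass to a subsequence along which $T_n(k)\to T(k)$ for every $k$, and set $T'=\sup_kT(k)$. By Lemma \ref{lem:bounds}, $T'>0$, and $T'=\infty$ under any of (G1)--(G4).

Fix $T<T'$. For large $n$, the functions $y_n$ are bounded on $[0,T]$ and \eqref{eq:bounds} holds. All subsequences below can be chosen independently of $T$ by a diagonal argument. Multiplication by elements of $W^{1,q}$ is bounded on $H^1$, so $J_nm_n$ is bounded in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$. By the Arzel\`a--Ascoli theorem we may assume that
\begin{equation}\label{eq:conv}
\begin{aligned}
&\eta_n\to\eta\ \text{ in }C([0,T];C^1),&&\partial_t\eta_n\rightharpoonup\partial_t\eta\ \text{ in }L^2(0,T;H^1),\\
&m_n\to m\ \text{ in }C([0,T];L^r),&&u_n\rightharpoonup u=J^{-1}\partial_t(Jm)\ \text{ in }L^2(0,T;L^2).
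\end{aligned}
\end{equation}
Moreover, $m_n(t)\rightharpoonup m(t)$ in $H^1$ for every $t$. By Lemma \ref{lem:geometry}(i), the limit satisfies Definition \ref{def:weak}(i).

Let $\lambda_n=\lambda_{\eps_n,\eta_n(t)}\,dt$. Integrating \eqref{eq:galerkin} in time and using Lemma \ref{lem:barrier}(ii), we find
\begin{equation}\label{eq:integrated}
\rho\,(\partial_t\eta_n,\chi)\Big|_0^T+\int_0^T\cL_n[\chi,\psi]-\rho\,(\partial_t\eta_n,\partial_t\chi)\,dt=\langle\lambda_n,\chi\rangle+O\big(\eps_n\|\chi\|_{C([0,T];C^1)}\big)
\end{equation}
for all $\chi\in C^1([0,T];V_n)$ and $\psi\in L^2(0,T;\hat V_n)$. By \eqref{eq:bounds}, (A2), (A3) and Proposition \ref{prop:stray}(i), there are functions $\ell_n$, bounded in $L^2(0,T)$, such that
\begin{align}
\Big|\cL_n[\chi,0]-\int_{\Omega_0}|\nabla^2\eta_n|^{q-2}\nabla^2\eta_n\,\vdots\,\nabla^2\chi\,dX\Big|&\le\ell_n(t)\,\|\chi\|_{C^1},\label{eq:lower1}\\
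\Big|\cL_n[0,\psi]-\int_{\Omega_0}2AJ_n\,\nabla m_nF_n^{-1}:\nabla\psi F_n^{-1}\,dX\Big|&\le\ell_n(t)\,\|\psi\|_{L^r}.\label{eq:lower2}
\end{align}

\begin{lemma}\label{lem:mass}
The measures $\lambda_n$ have uniformly bounded mass on the time interval $[0,T]$. A subsequence converges vaguely to a measure $\lambda$ as in Definition \ref{def:weak}\textup{(ii)}.
\end{lemma}

\begin{proof}
The set $\cC_T=\cC\cap\{t\le T\}$ is compact. Indeed, $|X-Y|\ge\delta_K$ on $\cC_T$, and \eqref{eq:normal} is a closed condition because $\{(X,e):e\in\cT(X)\}$ is open.

Let $\zeta=\theta\zeta_0$ be as in Lemma \ref{lem:geometry}(iv), and let $(t,X,Y,\omega)\in\cC_T$. Then $\omega\cdot F(t,X)\zeta(X)\ge0$. The inequality is strict if $X\notin P$, since $\cT(X)$ is open. Likewise $\omega\cdot F(t,Y)\zeta(Y)\le0$, strictly if $Y\notin P$. The points $X$ and $Y$ do not both lie in $P$. Hence the continuous function $\omega\cdot\big((F\zeta)(t,X)-(F\zeta)(t,Y)\big)$ is bounded below on $\cC_T$ by a positive constant.

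We approximate $F\zeta_0$ uniformly by a smooth field, and then the product of that field with $\theta$ by an element of $C^1([0,T];V_N)$ for some $N$. This gives $\xi\in C^1([0,T];V_N)$ and $c>0$ with
\begin{equation}\label{eq:separating}
\omega\cdot(\xi(t,X)-\xi(t,Y))\ge2c\qquad\text{on }\cC_T .
\end{equation}
By Lemma \ref{lem:barrier}(iii) and \eqref{eq:conv}, for large $n$ the part of $\lambda_n$ over $[0,T]$ is concentrated in any given neighborhood of $\cC_T$. So the left-hand side of \eqref{eq:separating} is at least $c$ almost everywhere with respect to $\lambda_n$. Testing \eqref{eq:integrated} with $(\xi,0)$ and using \eqref{eq:lower1} bounds the mass. The same concentration property shows that every vague limit is carried by $\cC$.
\end{proof}

\begin{lemma}\label{lem:strong}
The following convergences are strong:
\begin{itemize}
\item[\textup{(i)}] $\partial_t\eta_n\to\partial_t\eta$ in $L^2(0,T;L^2)$, if $\rho>0$;
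\item[\textup{(ii)}] $\eta_n\to\eta$ in $L^q(0,T;W^{2,q})$;
\item[\textup{(iii)}] $m_n\to m$ in $L^2(0,T;H^1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $w\in V_N$. By \eqref{eq:galerkin}, \eqref{eq:lower1} and Lemmas \ref{lem:barrier}(ii) and \ref{lem:mass}, the functions $t\mapsto(\partial_t\eta_n(t),w)$ are bounded in $W^{1,1}(0,T)$. They are thus precompact in $L^2(0,T)$. If $\Pi_N$ is the $L^2$-orthogonal projection onto $V_N$, we conclude that $\Pi_N\partial_t\eta_n\to\Pi_N\partial_t\eta$ in $L^2(0,T;L^2)$. The union of the $V_N$ is dense in $L^2$, so Rellich's theorem shows that $\|I-\Pi_N\|_{H^1\to L^2}\to0$. Together with \eqref{eq:bounds} this proves (i).

(ii) By mollification in time and the density of $\bigcup_NV_N$ in $V$, there are $\bar\chi_n\in C^1([0,T];V_n)$ with
\[
\bar\chi_n\to\eta-\eta_0\quad\text{in }L^q(0,T;W^{2,q})\cap H^1(0,T;L^2)\cap C([0,T];C^1).
\]
The functions $\chi_n=\eta_n-\eta_0^n-\bar\chi_n$ are admissible in \eqref{eq:integrated}. They satisfy $\chi_n\to0$ in $C([0,T];C^1)$ and, by (i), $\rho\,\partial_t\chi_n\to0$ in $L^2(0,T;L^2)$. Lemma \ref{lem:mass} gives $\langle\lambda_n,\chi_n\rangle\to0$. By \eqref{eq:lower1} we are left with
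\[
\int_0^T\int_{\Omega_0}|\nabla^2\eta_n|^{q-2}\nabla^2\eta_n\,\vdots\,\nabla^2(\eta_n-\eta)\,dX\,dt\to0 .
\]
Since $\nabla^2\eta_n\rightharpoonup\nabla^2\eta$ in $L^q((0,T)\times\Omega_0)$, the uniform monotonicity of the map $\Xi\mapsto|\Xi|^{q-2}\Xi$ yields (ii).

(iii) Let $\bar m_n(t)$ be the $H^1$-orthogonal projection of $m(t)$ onto $\hat V_n$, so that $\bar m_n\to m$ in $L^2(0,T;H^1)$. Then $\psi_n=m_n-\bar m_n$ tends to zero strongly in $L^2(0,T;L^r)$ and weakly in $L^2(0,T;H^1)$. We test \eqref{eq:integrated} with $(0,\psi_n)$ and use \eqref{eq:lower2} to get
\[
\int_0^T\int_{\Omega_0}J_n|\nabla\psi_nF_n^{-1}|^2\,dX\,dt=-\int_0^T\int_{\Omega_0}J_n\,\nabla\bar m_nF_n^{-1}:\nabla\psi_nF_n^{-1}\,dX\,dt+o(1)\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{The equation.} Take $\chi\in C^1([0,T];V_N)$ vanishing near $t=T$, and $\psi\in C([0,T];\hat V_N)$. We pass to the limit in \eqref{eq:integrated} term by term.
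\begin{itemize}
\item The terms containing $G$ converge by \eqref{eq:conv} and (A2).
\item The second-gradient and exchange terms converge by Lemma \ref{lem:strong}.
\item The stray field term converges for every $t$ and is uniformly bounded, by Proposition \ref{prop:stray}.
\item In the terms containing $\partial_t\eta_n$ or $u_n$, a weakly convergent sequence in $L^2((0,T)\times\Omega_0)$ is multiplied by a strongly convergent one.
\item By Lemma \ref{lem:composition}, $f^n(\cdot,\eta_n)$ converges in $L^2((0,T)\times\Omega_0)$. The compositions of $\Hext^n$, $\nabla\Hext^n$ and $\partial_t\Hext^n$ with $\eta_n$ converge in $L^{4/3}((0,T)\times\Omega_0)$, while $m_n\to m$ in $C([0,T];L^4)$.
\item The contact term converges by Lemma \ref{lem:mass}.
\end{itemize}
This gives \eqref{eq:weak} for these test functions. The limit form obeys the bounds \eqref{eq:lower1} and \eqref{eq:lower2}, so \eqref{eq:weak} extends by density to all test functions in Definition \ref{def:weak}.

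\textit{The energy inequality.} Lemmas \ref{lem:barrier}(ii) and \ref{lem:mass} give $\int_0^T\cB_{\eps_n}(\eta_n)\,dt\to0$. By Lemma \ref{lem:strong}, a further subsequence therefore satisfies
\begin{equation}\label{eq:ae}
y_n(t)\to1+\frac\rho2\|\partial_t\eta(t)\|_{L^2}^2+E(\eta(t),m(t)),\qquad Z_n(t)\to Z(t)
\end{equation}
for almost every $t<T'$. We integrate \eqref{eq:identity} over $(s,t)$. The right-hand side converges by the above, and the dissipation is weakly lower semicontinuous. This yields \eqref{eq:energy}.

\textit{The contact force in time.} Let $\xi$ be as in \eqref{eq:separating}. For $\delta>0$ choose a smooth function $\varphi_\delta$ with $\varphi_\delta=1$ on $\partial\Omega_0$ and $\|\varphi_\delta\|_{L^2}\le\delta$. We test \eqref{eq:weak} with $(\vartheta\varphi_\delta\xi,0)$, where $0\le\vartheta\in C_c^1([0,T))$, and obtain
\[
c\int\vartheta(t)\,d\lambda\le C_\delta\|\vartheta\|_{L^2(0,T)}+C\rho\,\delta\,\big(\|\vartheta'\|_{L^1(0,T)}+\vartheta(0)\big).
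\]
For $\rho=0$ this shows that the time marginal has a density in $L^2(0,T)$. In general, let $\vartheta$ be a bump of height one shrinking to a point $t_0$. Then $\lambda(\{t=t_0\})\le C\rho\delta$ for every $\delta>0$, so there are no atoms.

\textit{The final time.} Suppose that $T'<\infty$, so that $\rho=0$, and that the essential limit of $E$ at $T'$ is not $+\infty$. Then there are $k$ and times $s<T'$, arbitrarily close to $T'$, at which \eqref{eq:ae} holds and $\lim_ny_n(s)<k$. Let $\tau$ be given by Lemma \ref{lem:bounds}(ii) for $T'$ and $k$, and choose such an $s$ with $s+\tau>T'$. By Lemma \ref{lem:bounds}(ii) and (iii), for large $n$ the approximate solutions exist on $[0,s+\tau]$ and the $y_n$ are uniformly bounded there. Hence $T(k'')\ge s+\tau>T'$ for some $k''$, which contradicts the definition of $T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sat}]
Since $|m_0|=1$, the values $y_n(0)$ do not depend on $\beta$. The constants in Lemma \ref{lem:bounds} are then uniform for $\beta\le1$. So is the $L^2$ bound for $\ell_n$ in \eqref{eq:lower1}, because the $\beta$-dependent part of $\cL_n[\chi,0]$ is
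\[
\int_{\Omega_0}\frac{J_n}{4\beta^2}(|m_n|^2-1)^2\Div_x\chi\,dX,
\]
which is controlled by the energy.

Let $(\eta^j,m^j)$ be the solution constructed above for $\beta=1/j$. Choose increasing indices $n_j$ such that the approximate solution $(\hat\eta_j,\hat m_j)$ with $\beta=1/j$ and $n=n_j$ is within $1/j$ of $(\eta^j,m^j)$ in $C([0,j];C^1\times L^2)$. Both sequences satisfy \eqref{eq:bounds} on bounded time intervals. Along a subsequence, both converge in the sense of \eqref{eq:conv} to the same pair $(\eta,m)$. The bound on the penalty implies $|m|=1$.

Following the standard argument for the Landau--Lifshitz--Gilbert equation \cite{alouges}, we test \eqref{eq:weak} for $(\eta^j,m^j)$ with $(0,m^j\times\varphi)$. The penalty drops out. So does the part of the exchange term that is quadratic in $\nabla m^j$. In the remaining terms, each weakly convergent factor is multiplied by a strongly convergent one. We obtain \eqref{eq:sat} for $\chi=0$.

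The proofs of Lemma \ref{lem:mass} and of Lemma \ref{lem:strong}(i) and (ii) do not use \eqref{eq:lower2}. They therefore apply to $(\hat\eta_j,\hat m_j)$ and provide $\lambda$. Along a further subsequence, the densities
\[
A\hat J_j\big(\nabla(\hat m_j-m)\hat F_j^{-1}\big)^T\nabla(\hat m_j-m)\hat F_j^{-1}\qquad\text{and}\qquad\frac{j^2}{4}\hat J_j\big(|\hat m_j|^2-1\big)^2,
\]
which are bounded in $L^\infty(0,T;L^1)$, converge weakly-$*$ to measures $\mathfrak M_t\,dt$ and $\mathfrak p_t\,dt$. We write $\nabla\hat m_j=\nabla m+\nabla(\hat m_j-m)$ in the exchange stress. The mixed terms tend to zero weakly, and $\nabla\chi\hat F_j^{-1}\to\nabla_x\chi$ uniformly. The limit of \eqref{eq:integrated} with $\psi=0$ is thus \eqref{eq:sat} for $\varphi=0$. Adding the two cases gives \eqref{eq:sat}. Finally, we integrate \eqref{eq:identity} over $(0,t)$, multiply by a nonnegative function of $t$ in $C_c((0,\infty))$, integrate again and pass to the limit. This yields the energy inequality.
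\end{proof}

\appendix

\section{Appendix}

The first lemma collects geometric properties of admissible deformations. Part (iii) is the determinant bound of Healey and Kr\"omer \cite{hk}. Statements similar to the other parts are found in \cite{palmer,bks,cgk2}.

\begin{lemma}\label{lem:geometry}
Assume \textup{(A1)}, \textup{(A2)} and \textup{(A4)}.
\begin{itemize}
\item[\textup{(i)}] The set $\cE_K$ is compact in $C^1$. There are $c_K,\delta_K>0$ such that $|\eta(X)-\eta(Y)|\ge c_K|X-Y|$ for all $\eta\in\cE_K$ and all $X,Y\in\clO$ with $|X-Y|\le\delta_K$.
\item[\textup{(ii)}] If $\eta\in\cE$, $X\neq Y$ and $\eta(X)=\eta(Y)$, then $X$ and $Y$ lie in $\partial\Omega_0$, and not both lie in $P$.
\item[\textup{(iii)}] For every $k$ there is $K$ such that $\eta\in\cE$ and $E(\eta,m)+\|\eta\|_{L^2}\le k$ imply $\eta\in\cE_K$ and $\|m\|_{H^1}\le K$.
\item[\textup{(iv)}] There is $\zeta_0\in C_c^\infty(\R^3;\R^3)$ with $\zeta_0(X)\in\cT(X)$ for all $X\in\clO$. Let $\theta\in C^\infty(\R^3;[0,1])$ have zero set $P$, and put $\zeta=\theta\zeta_0$. If $\eta\in\cE_K$, then $\eta\circ(\id+s\zeta)\in\cE^\circ\cap\cE_{2K}$ for small $s>0$, and these maps converge to $\eta$ in $W^{2,q}$ as $s\downarrow0$.
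\end{itemize}
\end{lemma}

\begin{proof}
(i) The estimate follows from $|F^{-1}|\le C(K)$ and
\[
|\eta(X)-\eta(Y)-F(Y)(X-Y)|\le C(K)|X-Y|^{2-3/q}.
\]
By the compact embedding $W^{2,q}\subset C^1$, it remains to show that a $C^1$-limit $\eta$ of maps $\eta_n\in\cE_K$ is injective on $\Omega_0$. Suppose that $\eta(X)=\eta(Y)$ for distinct $X,Y\in\Omega_0$. By the inverse function theorem, for large $n$ the images under $\eta_n$ of two disjoint small balls around $X$ and $Y$ both contain $\eta(X)$. This is a contradiction.

(ii) If $X\in\Omega_0$, then $\eta$ maps a small ball around $X$ onto a neighborhood of $\eta(Y)$. That neighborhood also contains the images of points of $\Omega_0$ near $Y$, which is impossible. The last claim holds because $\eta_0|_P$ is injective.

(iii) The energy and $\|\eta\|_{L^2}$ bound $\eta$ in $W^{2,q}$, and hence $J$ in $C^{0,1-3/q}$. If $J(X_0)=\delta$, then
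\[
k\ge\int_{\Omega_0}\big(\delta+C|X-X_0|^{1-3/q}\big)^{-a}\,dX .
\]
Since $a(1-3/q)\ge3$ and $\Omega_0$ is Lipschitz, the right-hand side tends to infinity as $\delta\to0$, uniformly in $X_0$. This bounds $J$ from below. The exchange energy and the penalty then bound $m$ in $H^1$.

(iv) The cones $\cT(X)$ are convex and nonempty and have an open graph, so a partition of unity yields $\zeta_0$. By compactness, $X+s\zeta_0(X)\in\Omega_0$ for all $X\in\clO$ and all small $s>0$. Hence $\id+s\zeta$ fixes $P$ and maps $\clO$ injectively into $\Omega_0\cup P$. By (ii), $\eta$ is injective on $\Omega_0\cup P$. The convergence follows from the density of continuous functions in $L^q(\R^3)$, and it implies membership in $\cE_{2K}$.
\end{proof}

\begin{lemma}\label{lem:composition}
Let $\eta_n\in\cE_K$ and $\eta_n\to\eta$ in $C^1$, and let $w_n\to w$ in $L^p_{\mathrm{loc}}(\R^3)$, where $1\le p<\infty$. Then $w_n\circ\eta_n\to w\circ\eta$ in $L^p(\Omega_0)$. The same holds on $(0,T)\times\Omega_0$ for time-dependent functions, if the $\eta_n$ take values in $\cE_K$ and converge in $C([0,T];C^1)$.
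\end{lemma}

\begin{proof}
For a fixed large ball $B$, a change of variables gives $\|w\circ\eta_n\|_{L^p(\Omega_0)}^p\le K\|w\|_{L^p(B)}^p$, and likewise for $\eta$. It thus suffices to treat $w_n=w$ with $w$ continuous, and this case is immediate.
\end{proof}

Finally, we state the results on singular integrals used in Proposition \ref{prop:stray}. For a density $\sigma$ on a surface $\Gamma$ let
\[
\cR\sigma(x)=\int_\Gamma\frac{x-y}{4\pi|x-y|^3}\,\sigma(y)\,d\cH^2(y),\qquad
\cR_*\sigma(x)=\sup_{\delta>0}\Big|\int_{\Gamma\setminus B(x,\delta)}\frac{x-y}{4\pi|x-y|^3}\,\sigma(y)\,d\cH^2(y)\Big| .
\]

\begin{lemma}\label{lem:layer}\leavevmode
\begin{itemize}
\item[\textup{(i)}] Let $\Gamma,\Gamma'\subset\R^3$ be graphs of Lipschitz functions over possibly different planes, with Lipschitz constants at most $L$. Then $\|\cR_*\sigma\|_{L^2(\Gamma')}\le C(L)\|\sigma\|_{L^2(\Gamma)}$.
\item[\textup{(ii)}] Let $\Gamma$ be the boundary of a bounded Lipschitz domain with outer normal $\bn$, and let $\sigma\in L^2(\Gamma)$. The inner and outer nontangential maximal functions of $\cR\sigma$ belong to $L^2(\Gamma)$. The nontangential limits exist a.e.\ and equal $\mathrm{p.v.}\,\cR\sigma\mp\frac12\sigma\bn$, with the minus sign for the inner limit.
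\end{itemize}
\end{lemma}

\begin{proof}
Part (ii) is in \cite{verchota}. For $\Gamma'=\Gamma$, part (i) is the theorem of Coifman, McIntosh and Meyer \cite{cmm}. The general case is due to David \cite{david}, and we recall the short reduction. Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\Gamma$. For $x\notin\Gamma$ put $B_x=B(x,2\operatorname{dist}(x,\Gamma))$. The standard kernel estimates give
\[
\cR_*\sigma(x)\le\cR_*\sigma(y)+C\mathcal M\sigma(y)=:\Lambda(y)\qquad\text{for all }y\in\Gamma\cap B_x .
\]
Moreover, $\cH^2(\Gamma'\cap5B_x)\le C(L)\,\cH^2(\Gamma\cap B_x)$. Vitali's covering lemma, applied to the balls $B_x$, yields
\[
\cH^2(\Gamma'\cap\{\cR_*\sigma>\tau\})\le C(L)\,\cH^2(\Gamma\cap\{\Lambda>\tau\})\qquad\text{for all }\tau>0 .
\]
The claim follows from $\|\Lambda\|_{L^2(\Gamma)}\le C(L)\|\sigma\|_{L^2(\Gamma)}$.
\end{proof}

\end{document}
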